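\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit cycles of continuous systems with three zones]
{Sharp upper bound for the number of limit cycles\\ of planar saturated linear systems and of the\\ piecewise linear FitzHugh--Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A continuous planar piecewise linear differential system with two zones has at most one limit cycle. The two classical models with three zones are the linear system with a saturated input and McKean's piecewise linear FitzHugh--Nagumo system. Their limit cycles have been counted in the symmetric case and in some other subfamilies. We prove that, for all values of the parameters, both models have at most three limit cycles, and that this bound is attained. More generally, the bound holds for continuous systems with three parallel zones whose lateral traces do not have opposite signs, apart from one explicit exceptional case. In that case we construct systems with five limit cycles. The proof differentiates the transition maps between the separation lines and shows that the second derivative of the return map through the three zones has a fixed sign on the set where this map has derivative one.
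\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Hilbert's 16th Problem asks, in its second part, how many limit cycles (isolated periodic orbits) a planar polynomial system of a given degree can have. A proof that this number is bounded in each degree has recently been announced \cite{OAI}, but the exact value is unknown in every degree greater than one. For piecewise linear systems, which have served as models of oscillators since \cite{AVK}, exact answers are within reach.

The case of two zones separated by a straight line is now well understood. Lum and Chua \cite{LC} conjectured in 1991 that a continuous system of this type has at most one limit cycle, and Freire et al.\ \cite{FPRT98} proved it in 1998. For discontinuous systems, Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN23} obtained the first uniform bound, eight, and Xu and Yu \cite{XY} have announced the sharp bound, three.

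The next case is that of systems with three zones,
\begin{equation}\label{s1}
\dot\x=\begin{cases}
A_L\x+\bb_L, & \text{if } x_1\le -1,\\
A_C\x+\bb_C, & \text{if } |x_1|\le 1,\\
A_R\x+\bb_R, & \text{if } x_1\ge 1,
\end{cases}
\end{equation}
where $\x=(x_1,x_2)\in\R^2$ and the vector field is assumed to be \emph{continuous}. Up to an affine change of variables, this class contains two basic models. The first is the linear system with a saturated feedback and a constant input,
\begin{equation}\label{sat}
\dot\x=A\x+\bb\,\sat(\langle\cc,\x\rangle)+\dd,\qquad \sat(s)=\max\{-1,\min\{1,s\}\},
\end{equation}
where $A$ is any real $2\times2$ matrix and $\bb,\cc,\dd\in\R^2$. It also covers dead zones and saturations with unequal levels. The second is McKean's version \cite{McK} of the FitzHugh--Nagumo model,
\begin{equation}\label{fhn}
\dot x=\varphi(x)-y+\iota,\qquad \dot y=\e(x-\gamma y),\qquad \e>0,\quad \gamma\ge0,\quad \iota\in\R.
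\end{equation}
Here $\varphi$ is continuous and piecewise linear, with two corners and with slopes $k_L,k_C,k_R$ such that $k_L,k_R\le0$.

Systems \eqref{s1} that are symmetric with respect to the origin, such as \eqref{sat} with $\dd=0$, were studied in depth in \cite{LS,FPRT02,LT}, and it is known that they can have three limit cycles. Without symmetry, the literature provides uniqueness criteria \cite{LOP,LPV15}, examples with two limit cycles around one equilibrium \cite{LPV15,LPV19}, and bifurcation diagrams of particular subfamilies, for instance those with a degenerate central zone \cite{CJT} or with a lateral saddle \cite{JSC}. Tonnelier's study \cite{Ton} of McKean's model led to a conjecture on Li\'enard systems with a linear restoring force and $n$ corners. For the recent progress on it see \cite{CLZZ} and \cite{CCJL}, where the maximum number of limit cycles is shown to be finite and at least $3n-4$. Those systems have a single equilibrium, and they contain \eqref{fhn} when $\gamma=0$. As far as we know, the maximum number of limit cycles has not been determined for either of the full families \eqref{sat} and \eqref{fhn}.

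The method of \cite{CFN23} for two zones is as follows. By \cite{CF}, the graph of a Poincar\'e half-map of a linear system is an orbit of a cubic vector field. Hence the condition for a cycle to be nonhyperbolic is algebraic, and Khovanski\u{\i}'s form of Rolle's theorem \cite{Kho} reduces the count of limit cycles to a count of contact points. We apply the same description of half-maps to a composition of four transitions. Instead of estimating the number of contact points by B\'ezout's theorem, we determine the sign of the second derivative of the return map where its derivative is one, and use the ordinary Rolle theorem. This gives our first result.

\begin{theorem}\label{main}
Every system of the form \eqref{sat} or \eqref{fhn} has at most three limit cycles. Both families contain systems with exactly three.
\end{theorem}

The upper bound is a consequence of a more general statement. Let $T_i$ and $D_i$ be the trace and the determinant of $A_i$, and put
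\[
\Delta_L=T_CD_L-T_LD_C,\qquad \Delta_R=T_CD_R-T_RD_C.
\]

\begin{theorem}\label{general}
Consider a continuous system \eqref{s1} with $T_LT_R\ge0$. If it has a saddle in the strip $|x_1|<1$, assume also that $\Delta_L\Delta_R\ge0$. Then it has at most three limit cycles.
\end{theorem}

On the subfamilies mentioned above, Theorem \ref{general} overlaps with known results. Its second hypothesis cannot be dropped.

\begin{theorem}\label{five}
There are continuous systems \eqref{s1} with $T_LT_R>0$ and $\Delta_L\Delta_R<0$ that have at least five limit cycles.
\end{theorem}

We know of no earlier continuous system \eqref{s1} with five limit cycles. We do not determine the maximum over the whole class \eqref{s1}: we give no upper bound when $T_LT_R<0$, nor in the exceptional case of Theorem \ref{general}.

Section \ref{sec:trans} contains the formulas for transitions between parallel lines. The upper bounds are proved in Section \ref{sec:proof}, and the examples are constructed in Section \ref{sec:ex}.

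\section{Transitions of linear systems between parallel lines}\label{sec:trans}

Let $T\in\R$, and let $g$ be an affine function of $x$ with slope $D$. Consider the linear system
\begin{equation}\label{lin}
\dot x=v,\qquad \dot v=Tv-g(x),
\end{equation}
and the polynomial
\begin{equation}\label{W}
W(x,v)=Dv^2-Tg(x)v+g(x)^2.
\end{equation}
A direct computation gives $\dot W=TW$ along solutions. This is the inverse integrating factor used in \cite{CF}.

By a \emph{transition} we mean an arc of an orbit of \eqref{lin}, of duration $\tau$, from $z_0=(x_0,v_0)$ to $z_1=(x_1,v_1)$, where $v_0v_1\ne0$. We allow $x_0=x_1$. The lines $x=x_0$ and $x=x_1$ are transversal to the arc at its endpoints, so the nearby arcs between them form an analytic family. Let $h$ be a parameter for this family, denote $d/dh$ by a prime, and put $\xi_j=v_jv_j'$.

\begin{lemma}\label{lem:trans}
The following statements hold for every transition.
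\begin{itemize}
\item[(a)] $\xi_1=e^{T\tau}\xi_0$ and $W(z_1)=e^{T\tau}W(z_0)$.
\item[(b)] If $W(z_0)\ne0$, then
\[
\tau'=\frac{g(x_0)\,\xi_0}{v_0W(z_0)}-\frac{g(x_1)\,\xi_1}{v_1W(z_1)}.
\]
\item[(c)] If $v$ does not vanish on the arc, then $\displaystyle\tau'=-\int_0^\tau\frac{\xi_0e^{Tt}}{v(t)^2}\,dt$.
\item[(d)] If $v$ vanishes somewhere on the arc, then $W>0$ on the whole arc.
\end{itemize}
\end{lemma}

\begin{proof}
The flux form $v\,dv-(Tv-g)\,dx$ restricts to $v\,dv$ on vertical lines. By Liouville's formula, the transition multiplies it by $e^{T\tau}$. Together with $\dot W=TW$, this proves (a).

The form $\Omega=(v\,dg-g\,dv)/W$ is closed where $W\ne0$, because $W$ is homogeneous of degree two in $(g,v)$. Its value on the vector field \eqref{lin} is $1$, so $\tau$ is the integral of $\Omega$ along the arc. Since $\Omega$ is closed, $\tau'$ is the difference of the values of $\Omega$ on $z_1'$ and $z_0'$. On vertical lines $\Omega=-g\,dv/W$, and (b) follows.

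In (c), the arc is a graph over $x$ and $\tau=\int_{x_0}^{x_1}dx/v$. Statement (a), applied to initial pieces of the arc, shows that $v\,\partial_hv=\xi_0e^{Tt}$ at fixed $x$. Now differentiate under the integral sign and use $dx=v\,dt$.

Finally, a point of the arc with $v=0$ is not an equilibrium, so $W=g^2>0$ there. Since $\dot W=TW$, this proves (d).
\end{proof}

\begin{remark}\label{rem:alg}
By (a), the pair $(v_0,v_1)$ moves along an orbit of the cubic vector field
\[
\big(v_1W(x_0,v_0),\;v_0W(x_1,v_1)\big).
\]
For $x_0=x_1$ this is the description of half-maps used in \cite{CF,CFN23}. Where $W\neq0$, the derivative $e^{T\tau}$ of a transition in the coordinate $v^2/2$ is the rational function $W(z_1)/W(z_0)$. For a composition of transitions, the condition that the derivative equals $1$ is therefore an algebraic equation in the successive values of $v$. Statements (b) and (c) compute the contacts of the corresponding hypersurface with the curve described by those values.
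\end{remark}

\section{Proof of the upper bounds}\label{sec:proof}

We begin with a consequence of Rolle's theorem, which resembles the case of Khovanski\u{\i}'s principle in which there are no contact points. Controlling the variation of the logarithm of the multiplier is also a classical device for Li\'enard equations; see \cite{ZDHD}.

\begin{lemma}\label{lem:rolle}
Let $\Pi$ be a $C^2$ function on an interval, with $\Pi'>0$, and let $E=\log\Pi'$. If $E'<0$ at every zero of $E$, then $\Pi$ has at most two fixed points.
\end{lemma}

\begin{proof}
The zeros of $E$ are isolated, and $E'$ cannot be negative at two consecutive zeros. Hence $E$ has at most one zero. By Rolle's theorem, $\Pi(h)-h$ has at most two.
\end{proof}

The only result on limit cycles that we take from the literature is the following. The uniqueness is due to \cite{FPRT98}, and the full statement is proved in \cite{CFN21}.

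\begin{theorem}[\cite{FPRT98,CFN21}]\label{thm:two}
A continuous planar piecewise linear system with two zones separated by a straight line has at most one limit cycle. If this cycle exists, it is hyperbolic.
\end{theorem}

\subsection*{Canonical form}
By continuity, the matrices $A_L,A_C,A_R$ have the same second column. Thus \eqref{s1} reads
\[
\dot x_1=f_1(x_1)+a_{12}x_2,\qquad \dot x_2=f_2(x_1)+a_{22}x_2,
\]
with $f_1,f_2$ continuous and piecewise linear. If $a_{12}=0$, the first equation is scalar and autonomous, and there are no periodic orbits. Otherwise the homeomorphism $(x,v)=(x_1,\dot x_1)$ transforms the system into
\begin{equation}\label{cf}
\dot x=v,\qquad \dot v=T(x)v-g(x),
\end{equation}
where $T=f_1'+a_{22}$ and $g=a_{22}f_1-a_{12}f_2$. In zone $i$ we have $T(x)=T_i$, and the continuous function $g$ has slope $D_i$. We write $g_\pm=g(\pm1)$, and we let $W_i$ be the polynomial \eqref{W} of zone $i$.

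The change $(v,t)\mapsto(-v,-t)$ reverses the signs of all the $T_i$ and $\Delta_i$. The change $(x,v)\mapsto(-x,-v)$ exchanges the lateral zones and replaces $(g_-,g_+)$ by $(-g_+,-g_-)$. Both preserve the hypotheses of Theorem \ref{general}.

Arcs of orbits in $v>0$ are graphs traversed to the right, arcs in $v<0$ are graphs traversed to the left, and distinct arcs do not cross. It follows that a periodic orbit meets $v=0$ at exactly two points, with abscissas $x_{\min}<x_{\max}$. Moreover,
\begin{equation}\label{turn}
g(x_{\min})<0<g(x_{\max}),
\end{equation}
and the orbit surrounds the open segment between these two points.

Let $G'=g$. Integrating the derivatives of $v^2/2+G(x)$ and of $g(x)v$ over a periodic orbit, and using $\oint gTv\,dt=\oint gT\,dx=0$, we obtain
\begin{equation}\label{ident}
\oint T(x)v^2\,dt=0,\qquad \oint g(x)^2\,dt=\oint g'(x)v^2\,dt.
\end{equation}

\begin{lemma}\label{lem:none}
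\begin{itemize}
\item[(a)] If $T_L,T_C,T_R$ are all nonpositive or all nonnegative, there are no limit cycles.
\item[(b)] If $T_C>0$ and $\Delta_L,\Delta_R\le0$, there are no periodic orbits.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the first identity in \eqref{ident} forces $T=0$ on the interval $(x_{\min},x_{\max})$ of any periodic orbit. Then $v^2/2+G(x)$ is a first integral inside the orbit, and the nearby inner orbits are periodic too.

In (b), let $\lambda=D_C/T_C$. The function $g'-\lambda T$ vanishes in the central zone and equals $\Delta_i/T_C\le0$ in the lateral ones. By \eqref{ident}, $\oint g^2\,dt=\oint(g'-\lambda T)v^2\,dt\le0$, which contradicts \eqref{turn}.
\end{proof}

By Lemma \ref{lem:none}(a), and reversing time if necessary, we may assume in the proof of Theorem \ref{general} that
\begin{equation}\label{signs}
T_L\le0,\qquad T_R\le0,\qquad T_C>0.
\end{equation}
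After exchanging the lateral zones if necessary, one of the following cases holds:
\[
\text{(A)}\ \ g_-\le0\le g_+,\qquad\quad \text{(B)}\ \ g_-\le0,\ \ g_+<0,\qquad\quad \text{(C)}\ \ g_+<0<g_-.
\]
Case (C) is precisely the case of a saddle in the open central strip. By Lemma \ref{lem:none}(b), in this case we may also assume that
\begin{equation}\label{delta}
\Delta_L\ge0,\qquad \Delta_R\ge0.
\end{equation}

We will use the following observation twice.

\begin{remark}\label{rem:focus}
Suppose that $g_+<0$ and that some orbit enters the zone $x>1$ and returns to $x=1$ after a time $\tau_R$. At its rightmost point $g>0$. Hence $D_R>0$, and $g$ vanishes at some $x_R>1$. Along the arc, $x(t)-x_R$ is a nontrivial solution of $\ddot X-T_R\dot X+D_RX=0$ with two zeros. Therefore $(x_R,0)$ has eigenvalues $-\alpha\pm i\omega$ with $\omega>0$, and
\[
T_R=-2\alpha,\qquad D_R=\alpha^2+\omega^2,\qquad \tau_R>\pi/\omega .
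\]
\end{remark}

\subsection*{Periodic orbits that visit the three zones}
We call a periodic orbit \emph{large} if $x_{\min}<-1$ and $x_{\max}>1$. Large periodic orbits surround the origin, so they are nested.

Consider the closed annulus between two of them. In it, $v\ne0$ for $|x|\le1$. It contains no equilibria, because $g$ is affine in each lateral zone and both orbits satisfy \eqref{turn}. Its parts in $x\ge1$ and in $x\le-1$ are compact and simply connected, so by the Poincar\'e--Bendixson theorem no orbit stays forever in either of them. Thus every orbit in the annulus makes a \emph{complete turn}: it crosses the central strip with $v>0$, visits $x>1$, crosses the strip with $v<0$, and visits $x<-1$.

Fix $c\in[-1,1]$. Let $\Pi$ be the return map along complete turns on the half-line $\{x=c,\ v>0\}$, written in the coordinate $h=v^2/2$. It is analytic. By Lemma \ref{lem:trans}(a), $\Pi'>0$ and $E=\log\Pi'$ is the integral of $T$ over the turn. We have just seen that all fixed points of $\Pi$ lie in one interval of its domain.

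\begin{proposition}\label{prop:AB}
In cases (A) and (B), take $c=-1$. Then $E'(h)<0$ whenever $E(h)=0$.
\end{proposition}

\begin{proof}
Denote the successive points of the turn on the separation lines by
\[
z_1=(-1,v_1),\quad z_2=(1,v_2),\quad z_3=(1,v_3),\quad z_4=(-1,v_4),\quad z_5=(-1,v_5),
\]
where $v_1,v_2,v_5>0>v_3,v_4$. Let $\tau_+,\tau_R,\tau_-,\tau_L$ be the durations of the four transitions, so that
\[
E=T_C(\tau_++\tau_-)+T_R\tau_R+T_L\tau_L.
\]
Let $\xi(t)=\exp\int_0^tT(x(\theta))\,d\theta$ along the turn, and let $\xi_j$ be its value at $z_j$. Then $\xi_j=v_jv_j'$. Put $w=\xi/v^2$. Lemma \ref{lem:trans} gives
\begin{equation}\label{times}
\tau_+'+\tau_-'=-\int_{|x|\le1}w\,dt,\qquad
\tau_R'=\frac{g_+\xi_2}{W_R(z_2)}\Big(\frac1{v_2}-\frac1{v_3}\Big),\qquad
\tau_L'=\frac{g_-\xi_4}{W_L(z_4)}\Big(\frac1{v_4}-\frac1{v_5}\Big),
\end{equation}
with $W_R(z_2)>0$ and $W_L(z_4)>0$. Since $g_-\le0$, we have $T_L\tau_L'\le0$. In case (A) we also have $T_R\tau_R'\le0$, and hence $E'<0$. The same holds in case (B) if $T_R=0$.

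It remains to treat case (B) with $T_R=-2\alpha<0$. Here $g\le0$ on $[-1,1]$ and Remark \ref{rem:focus} applies. Assume that $E(h)=0$, and set
\[
p=v_2,\quad q=-v_3,\quad u_j=\frac{g_+}{v_j},\quad \chi_j=u_j^2+2\alpha u_j+D_R\quad(j=2,3),
\]
\[
K=\frac{\xi_2}{W_R(z_2)},\qquad \sigma_\pm=T_C\tau_\pm,\qquad s=e^{\alpha\tau_R}>1.
\]
Then $W_R(z_j)=v_j^2\chi_j$, so $\chi_j>0$. By Lemma \ref{lem:trans}(a), the value of $w$ at $z_j$ is $K\chi_j$, and
\begin{equation}\label{chi}
\chi_3=\frac{p^2}{q^2s^2}\,\chi_2 .
\end{equation}
The energy $v^2/2+G(x)$ decreases in the right zone, so $q<p$ and $u_3^2>u_2^2$. Finally, $E=0$ and $T_L\le0$ imply
\begin{equation}\label{sigma}
e^{\sigma_++\sigma_-}\ge s^2 .
\end{equation}

\emph{Step 1: a lower bound for $-E'$.} In the central zone, $\dot w=(2g/v-T_C)w$. Thus $\dot w\le-T_Cw$ on the upper transition, which ends at $z_2$, and $\dot w\ge-T_Cw$ on the lower one, which starts at $z_3$. Integrating, we get
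\[
T_C\int_{|x|\le1}w\,dt\ge K\chi_2(e^{\sigma_+}-1)+K\chi_3(1-e^{-\sigma_-}).
\]
By \eqref{times}, $T_R\tau_R'=2\alpha K(u_3-u_2)$. Also $\chi_3-\chi_2-2\alpha(u_3-u_2)=u_3^2-u_2^2$. Using \eqref{sigma}, we obtain
\begin{equation}\label{lower}
-\frac{E'}{K}\ \ge\ e^{\sigma_+}\chi_2-e^{-\sigma_-}\chi_3+u_3^2-u_2^2\ \ge\ e^{-\sigma_-}(s^2\chi_2-\chi_3)+u_3^2-u_2^2 .
\end{equation}
If $s^2\chi_2\ge\chi_3$, the right-hand side is positive and we are done. Assume from now on that $s^2\chi_2<\chi_3$. By \eqref{chi}, this means that $p/q>s^2$.

\emph{Step 2: we have $e^{\sigma_-}\ge s$.} Let $V_+(x)$ and $V_-(x)$ be the values of $|v|$ on the upper and lower transitions, for $x\in[-1,1]$. They satisfy
\[
\frac{dV_\pm}{dx}=\pm T_C-\frac{g}{V_\pm},\qquad V_+(1)=p>q=V_-(1).
\]
If $V_+>V_-$ on $[-1,1]$, then $\sigma_+<\sigma_-$, and the claim follows from \eqref{sigma}.

Otherwise, let $x_*$ be the largest point at which $V_+=V_-$. On $[x_*,1]$ we have $V_+\ge V_-$ and $g\le0$, so $d(V_+-V_-)/dx\le2T_C$. Hence $p-q\le4T_C$. On the lower transition, $d|v|/dt=T_C|v|+g\le T_C|v|$, and so
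\[
2=\int|v|\,dt\le \frac{q\,(e^{\sigma_-}-1)}{T_C},
\]
where the integral is taken over that transition. Combining the two inequalities gives
\[
e^{\sigma_-}\ge\frac12\Big(1+\frac pq\Big)\ge\sqrt{p/q}>s .
\]

\emph{Step 3: conclusion.} Since $s^2\chi_2-\chi_3<0$, Step 2 and \eqref{lower} give
\begin{align*}
-\frac{sE'}{K}&\ge s^2\chi_2-\chi_3+s(u_3^2-u_2^2)\\
&=\big[s(s-1)u_2^2+2\alpha s^2u_2\big]+\big[(s-1)u_3^2-2\alpha u_3\big]+(s^2-1)(\alpha^2+\omega^2)\\
&\ge-\frac{\alpha^2s^3}{s-1}-\frac{\alpha^2}{s-1}+(s^2-1)(\alpha^2+\omega^2)
=\frac{s+1}{s-1}\,\big[(s-1)^2\omega^2-\alpha^2s\big].
\end{align*}
The last bracket is positive, because
\[
\frac{s-1}{\sqrt s}=2\sinh\frac{\alpha\tau_R}{2}\ge\alpha\tau_R>\frac{\alpha\pi}{\omega}>\frac{\alpha}{\omega}.
\]
Therefore $E'<0$.
\end{proof}

In case (C), let $(x_s,0)$ be the saddle and take $c=x_s$. Then $\Pi=\Pi_L\circ\Pi_R$. Here $\Pi_R$ follows the right part of the turn, from $\{x=x_s,\ v>0\}$ to $\{x=x_s,\ v<0\}$, and $\Pi_L$ follows the left part. Both maps are written in the coordinate $v^2/2$.

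\begin{proposition}\label{prop:C}
In case (C), we have $\Pi_L',\Pi_R'>0$ and $\Pi_L'',\Pi_R''<0$ wherever these maps are defined. Consequently $\Pi''<0$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to consider $\Pi_R$. It is a composition of three transitions. Let $z_2=(1,v_2)$ and $z_3=(1,v_3)$, with $v_2>0>v_3$, be the intermediate points, and let $\xi_j=v_jv_j'>0$. By Lemma \ref{lem:trans}(a), $\Pi_R'>0$, and $\log\Pi_R'$ is the sum of the three durations, each multiplied by the corresponding trace.

On the line $x=x_s$ we have $g=0$ and $W_C=D_Cv^2<0$. Hence $W_C(z_2)<0$ and $W_C(z_3)<0$. By Lemma \ref{lem:trans}(d), $W_R(z_2)>0$ and $W_R(z_3)>0$. We apply Lemma \ref{lem:trans}(b) to the three transitions. The terms on $x=x_s$ vanish, and we get
\[
(\log\Pi_R')'=\sum_{j=2}^3\frac{g_+\xi_j}{|v_j|}\Big(\frac{T_R}{W_R(z_j)}-\frac{T_C}{W_C(z_j)}\Big)
=-\sum_{j=2}^3\frac{g_+\xi_j}{|v_j|}\cdot\frac{\Delta_Rv_j^2+(T_C-T_R)g_+^2}{W_R(z_j)W_C(z_j)} .
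\]
The numerator of the last fraction is positive by \eqref{signs} and \eqref{delta}, and its denominator is negative. Since $g_+<0$, the whole expression is negative.
\end{proof}

Lemma \ref{lem:rolle} and Propositions \ref{prop:AB} and \ref{prop:C} show that, in all cases, \emph{there are at most two large periodic orbits}.

\subsection*{Limit cycles that visit two zones}
A periodic orbit contained in one closed zone belongs to a linear center and is not isolated. So a limit cycle that is not large satisfies either $-1\le x_{\min}<1<x_{\max}$ or $x_{\min}<-1<x_{\max}\le1$. We call it a \emph{right} or a \emph{left} limit cycle, respectively.

A right limit cycle is a periodic orbit of the continuous two-zone system $\mathcal S_R$ obtained by extending the central vector field to all of $x\le1$. It is isolated from the inside, and the return map of $\mathcal S_R$ is analytic near it. Hence it is a limit cycle of $\mathcal S_R$. By Theorem \ref{thm:two}, there is at most one right limit cycle. In the same way, there is at most one left limit cycle.

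Suppose that we are in case (C) and that the right linear system has an attracting focus in $x>1$. We describe the two half-maps of $\mathcal S_R$ on the line $x=1$, which can be read from the linear phase portraits.

Let $(1,p_0)$, with $p_0>0$, be the first point where the backward orbit of $(1,0)$ under the right linear system meets this line. For $p>p_0$, the orbit of $(1,p)$ returns to the line at a point $(1,-q_R(p))$, and $q_R$ is an increasing analytic bijection from $(p_0,\infty)$ to $(0,\infty)$.

Let $(1,p_u)$ and $(1,-q_s)$ be the points of the line on the unstable and stable straight separatrices of the saddle. For $0<p<p_u$, the backward orbit of $(1,p)$ returns to the line at a point $(1,-q_C(p))$, and $q_C$ is an increasing analytic bijection from $(0,p_u)$ to $(0,q_s)$.

If $p_0<p_u$, the periodic orbits of $\mathcal S_R$ that cross $x=1$ correspond to the zeros of the analytic function
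\begin{equation}\label{disp}
\delta=q_R-q_C\quad\text{on }(p_0,p_u),\qquad \delta(p_0^+)=-q_C(p_0)<0,\qquad \delta(p_u^-)=q_R(p_u)-q_s .
\end{equation}

\begin{proposition}\label{prop:both}
If there are both a right and a left limit cycle, then there is at most one large periodic orbit.
\end{proposition}

\begin{proof}
Let $[a_L,b_L]$ and $[a_R,b_R]$ be the intervals $[x_{\min},x_{\max}]$ of the two cycles. Neither interval contains the other, so the cycles are not nested. Thus $-1<b_L<a_R<1$. By \eqref{turn}, $g(b_L)>0>g(a_R)$, so we are in case (C).

The first identity in \eqref{ident}, applied to the right cycle, gives $T_R<0$. By Remark \ref{rem:focus}, the right linear system has an attracting focus in $x>1$. The right cycle corresponds to an isolated zero of the function $\delta$ in \eqref{disp}. Since $\delta$ is analytic, all its zeros are isolated. By Theorem \ref{thm:two}, there is only one, and it is simple. As $\delta(p_0^+)<0$, we conclude that $q_R(p_u)\ge q_s$.

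An orbit starting on $\{x=x_s,\ v>0\}$ lies above the unstable separatrix, so it reaches $x=1$ at a height $p>p_u$. It comes back with $q_R(p)>q_s$, hence below the stable separatrix, and it reaches $\{x=x_s,\ v<0\}$. Thus $\Pi_R$ is defined on $(0,\infty)$. By symmetry, so is $\Pi_L$.

By Proposition \ref{prop:C}, $\Pi$ is a positive and strictly concave function on $(0,\infty)$. Hence $\Pi(h)/h$ is strictly decreasing, and $\Pi$ has at most one fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
There are at most one left, one right, and two large limit cycles. By Proposition \ref{prop:both}, these four cannot coexist.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
In \eqref{sat} we may assume that $\cc\ne0$, since otherwise the system is linear. The two lateral matrices are both equal to $A$, so $T_L=T_R$ and $\Delta_L=\Delta_R$. Theorem \ref{general} applies.

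For \eqref{fhn} we have $T_i=k_i-\e\gamma$ and $D_i=\e(1-\gamma k_i)$. Hence $T_L,T_R\le0$ and
\[
\Delta_i=\e(1-\e\gamma^2)(T_C-T_i),\qquad i=L,R.
\]
If $T_C\le0$, there are no limit cycles, by Lemma \ref{lem:none}(a). If $T_C>0$, then $\Delta_L\Delta_R\ge0$, and Theorem \ref{general} applies.
\end{proof}

\section{Systems with three and with five limit cycles}\label{sec:ex}

Symmetric systems with three limit cycles are known \cite{FPRT02,LT}. We give a short construction that belongs to both families \eqref{sat} and \eqref{fhn}.

\begin{proof}[Proof of the sharpness in Theorem \ref{main}]
For $m>1$, let $\beta=2/(m+1)$, and consider \eqref{fhn} with
\[
\iota=0,\qquad \e=1-\beta+\beta^2,\qquad \gamma=\beta/\e,\qquad \varphi(x)=(\beta-1)x+(m+1)\sat(x).
\]
The lateral slopes $\beta-1$ are negative, and the system is also of the form \eqref{sat}. Its canonical form \eqref{cf} has
\[
T_L=T_R=-1,\qquad T_C=m,\qquad g(x)=x-2\sat(x).
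\]
This is case (C), with $x_s=0$. The lateral systems are attracting foci and do not depend on $m$, so neither do $p_0$ and $q_R$. On the other hand,
\[
p_u=\frac{m+\sqrt{m^2+4}}2,\qquad q_s=\frac1{p_u}.
\]
For large $m$ we therefore have $p_u>p_0$ and $q_R(p_u)>q_s$. By \eqref{disp}, the analytic function $\delta$ changes sign. This gives a right limit cycle and, by symmetry, a left one.

As in the proof of Proposition \ref{prop:both}, $\Pi$ is defined on $(0,\infty)$. The strict inequality $q_R(p_u)>q_s$ gives $\Pi(0^+)>0$. As $h\to\infty$, the time spent in the central strip tends to zero, while the time spent in each lateral zone exceeds $2\pi/\sqrt3$ by Remark \ref{rem:focus}. Thus $\limsup_{h\to\infty}\Pi'(h)<1$. Consequently $\Pi$ has an isolated fixed point, which gives a third limit cycle.
\end{proof}

The second construction uses the standard Pontryagin--Melnikov method for a figure-eight whose two loops have very different sizes.

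\begin{proof}[Proof of Theorem \ref{five}]
Let $0<\kappa<1$. Take the separation lines $x=-1$ and $x=\kappa$. An affine change of $x$ moves them to $x=\pm1$ without changing traces or determinants. Consider \eqref{cf} with
\[
g(x)=\begin{cases}x+2,&x\le-1,\\ -x,&-1\le x\le\kappa,\\ x-2\kappa,&x\ge\kappa,\end{cases}
\qquad (T_L,T_C,T_R)=\nu\,(-\ell,1,-r),
\]
where $0<\ell<1<r$ and $\nu>0$. This is the canonical form of the continuous system $\dot x=F(x)-y$, $\dot y=g(x)$, with $F$ continuous and $F'=T$. We have $T_LT_R>0$ and
\[
\Delta_L=\nu(1-\ell)>0>\nu(1-r)=\Delta_R.
\]

For $\nu=0$, the function $H=v^2/2+\int_0^xg$ is a first integral, and $H=0$ is a figure-eight. Take a closed orbit in $H=h$ that is not tangent to the separation lines. For small $\nu$, the change of $H$ along one turn near it is
\[
\oint Tv\,dx=\nu\,(-\ell S_L+S_C-rS_R)+O(\nu^2),
\]
where $S_i$ is the area that the unperturbed orbit encloses in zone $i$. The displacement function is analytic in $h$. Hence any finite set of sign changes of $-\ell S_L+S_C-rS_R$, within families of such orbits, yields as many limit cycles for small $\nu>0$.

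For $h\ge0$, let $a(h)$ and $b(h)$ be the areas enclosed by $H=h$ in $-1\le x\le0$ and in $x\le-1$, respectively. The second region is the larger of the two parts into which the line $x=-1$ cuts the disc of center $(-2,0)$ and radius $\sqrt{2h+2}$. Thus
\[
a(0)=1,\quad a'(h)=2\arsinh\frac1{\sqrt{2h}},\qquad
b(0)=b_0:=1+\frac{3\pi}2,\quad b'(h)=2\big(\pi-\arctan\sqrt{2h+1}\big).
\]
In particular, $a(h)=1+h\log(1/h)+O(h)$ as $h\to0$. The right half of the phase portrait is a copy of the left half, scaled by $\kappa$. So for the orbits with $h>0$ the function to be studied is
\[
M(h)=a(h)-\ell\,b(h)+\kappa^2\big[a(h/\kappa^2)-r\,b(h/\kappa^2)\big].
\]

Choose
\[
r=\tfrac12\log(1/\kappa),\qquad \ell=\frac{1-\kappa^2(rb_0-1)}{b_0}.
\]
For small $\kappa$ we have $0<\ell<1<r$, and
\[
M(0)=0,\qquad 1-\ell b_0>0 .
\]
For each fixed $\eta>0$,
\[
\lim_{\kappa\to0}\frac{M(\kappa^2\eta)}{\kappa^2\log(1/\kappa)}=N(\eta):=2\eta-\frac{b(\eta)-b_0}{2}.
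\]
Here $N(0)=0$, $N'(0)=2-3\pi/4<0$, and $N'(\eta)\to2-\pi/2>0$ as $\eta\to\infty$. So there are $0<\eta_1<\eta_2$ with $N(\eta_1)<0<N(\eta_2)$. Fix $\kappa$ so small that $M(h_2)<0<M(h_3)$ for $h_2=\kappa^2\eta_1$ and $h_3=\kappa^2\eta_2$.

Since $M(0)=0$ and $M'(0^+)=+\infty$, there is $h_1\in(0,h_2)$ with $M(h_1)>0$. Since $a(h)=O(\sqrt h)$ as $h\to\infty$ and $b(h)\ge\pi h$, there is $h_4>h_3$ with $M(h_4)<0$.

Now increase $\ell$ slightly. The signs of $M$ at $h_1,\dots,h_4$ are preserved, and so is the inequality $1-\ell b_0>0$, while $M(0)$ becomes negative. Thus $M$ changes sign at least four times on $(0,\infty)$.

Finally, consider the closed orbits with $-1/2<h<0$ inside the left loop. They cross the line $x=-1$. For them, $S_C-\ell S_L$ tends to $-\ell\pi<0$ as $h\to-1/2$, and to $1-\ell b_0>0$ as $h\to0$. This is a fifth sign change. Hence the system has at least five limit cycles for small $\nu>0$.
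\end{proof}

\end{document}
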